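\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\newcommand{\HT}{{\rm HTrip}}
\newcommand{\HA}{{\rm HAlg}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\kk}{{\bf k}}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\begin{document}
\title{$s$-homogeneous triples via contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Marcos and Volkov that $s$-homogeneous algebras and $s$-homogeneous triples form equivalent categories. The structure map of a triple $(A,M,\vp)$ contracts $s$ adjacent factors in any tensor power of $M$. We show that every component of such a power is obtained by contracting a tensor power of $M_0$, and deduce both directions of the equivalence from this fact. As a consequence, two of the axioms of a triple need to be checked only in degree zero, and the linearity of $M$ only on one side.
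\end{abstract}

\section{Introduction}

This paper deals with quotients $\Lambda=\kk Q/I$ of path algebras by ideals generated in a single degree $s\ge 2$. Such algebras are called $s$-homogeneous. Adding up the components of $\Lambda$ whose degrees are congruent to $0$ and to $1$ modulo $s$, one gets an algebra $A$ and an $A$-bimodule $M$. The product of $s$ elements of $M$ belongs to $A$, and this gives a map $\vp:M^{\ot_A s}\rightarrow A$.

These data come from Koszul duality. Berger \cite{B} extended the Koszul algebras of Priddy \cite{P} to relations of degree $s$, and arbitrary quivers were treated in \cite{GMMZ}. The $\Ext$-algebra of an $s$-Koszul algebra is built from the pair $(A,M)$ attached to its $s$-homogeneous dual \cite{GMMZ}, while $\vp$ accounts for the higher multiplication \cite{HL}. For $s>2$, Dotsenko and Vallette \cite{DV} presented the resulting structure by generators and relations over a suitable operad.

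Which triples $(A,M,\vp)$ arise from $s$-homogeneous algebras, and how much of $\Lambda$ do they remember? Marcos and Volkov answered both questions. They defined $s$-homogeneous triples by a list of axioms and showed that these form a category equivalent to that of $s$-homogeneous algebras \cite[Theorem 5.1]{MV}. In \cite{MV2} they applied this theorem to algebras with two relations. Their proof, the only one we know of, passes through two intermediate categories, of quivers with relations and of quivers with corelations. From a quiver with corelations they build $A$ and $M$ by generators and relations, define $\vp$ by choosing lifts, and check that the outcome is well defined and satisfies the axioms. The statement that this construction is an equivalence \cite[Proposition 4.4]{MV} is then left to the reader as standard.

Our proof needs neither the intermediate categories nor this construction. It rests on Lemma \ref{key}, which says that the component of degree $k\ge 1$ of $M^{\ot_A n}$ is a quotient of the component of degree $n+sk$ of the algebra with generators $M_0$ and relations $\Ker\vp_0$. For the triple of an algebra, multiplication is inverse to this quotient map, and the axioms on kernels follow. For an abstract triple, the cases $n=0$ and $n=1$ are the two components of the required isomorphism.

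The definitions and the two functors are those of \cite{MV}, as is the remark that a contraction does not depend on the place where it is made. Surjections similar to ours appear in the proof of \cite[Lemma 4.3]{MV} for the triples constructed there, and our formula \eqref{ker} is a form of a statement in \cite[Proposition 3.3]{MV}. The simplification comes from obtaining the surjections directly from the first two axioms, so that one lemma serves both directions. No result of the papers cited is used in the proofs.

\section{$s$-homogeneous algebras}

Throughout, $\kk$ is a field, $\OO$ is a finite product of copies of $\kk$, and $s\ge 2$ is an integer. All algebras, bimodules and maps are $\kk$-linear, and $\ot$ means $\ot_\OO$. Modules are right modules unless we say otherwise. Homomorphisms of graded objects preserve degrees, $f_k$ is the component of degree $k$ of a map $f$, and $X(1)_k=X_{k+1}$. For an $\OO$-bimodule $U$ we write $U^n=U^{\ot n}$ and $T(U)=\bigoplus_{n\ge 0}U^n$. Products in tensor algebras are denoted by juxtaposition.

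\begin{Def}
An {\it $\OO$-algebra} is a graded algebra $\Lambda=\bigoplus_{n\ge 0}\Lambda_n$ with $\Lambda_0=\OO$. Morphisms of $\OO$-algebras are graded algebra homomorphisms that restrict to the identity of $\OO$. We say that $\Lambda$ is {\it $s$-homogeneous} if the canonical map $T(\Lambda_1)\rightarrow\Lambda$ is surjective and its kernel is generated as an ideal in degree $s$. These algebras form a full subcategory $\HA(\OO,s)$. {\it Quadratic} means $2$-homogeneous.
\end{Def}

Thus an $s$-homogeneous algebra has the form $T(U)/I$, where $U=\Lambda_1$ and, for a subbimodule $R\subset U^s$,
\begin{equation}\label{ideal}
I=\bigoplus_{n\ge s}I_n,\qquad I_n=\sum_{i+s+j=n}U^iRU^j .
\end{equation}
Its {\it Veronese ring} $\Lambda^{(s)}$ and {\it Veronese bimodule} $\Lambda^{(s,1)}$ have components $\Lambda^{(s)}_k=\Lambda_{sk}$ and $\Lambda^{(s,1)}_k=\Lambda_{sk+1}$ for $k\ge 0$.

\begin{Def}
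A graded module $M$ over an $\OO$-algebra is {\it linear until the first degree} if there is an exact sequence $P_1\rightarrow P_0\rightarrow M\rightarrow 0$ of graded modules with $P_i$ projective and generated in degree $i$.
\end{Def}

The two lemmas of this section are elementary facts about presentations. For the first one, compare \cite{BF} and \cite[Chapter 3]{PP}.

\begin{lemma}\label{ver}
If $\Lambda\in\HA(\OO,s)$, then $A=\Lambda^{(s)}$ is quadratic, and $M=\Lambda^{(s,1)}$ is linear until the first degree over $A$ on both sides.
\end{lemma}
\begin{proof}
We have $A=T(U^s)/\bigoplus_k I_{sk}$. Cut $U^{sk}$, $k\ge 2$, into $k$ blocks of length $s$. Any $s$ consecutive factors lie within two adjacent blocks, so the ideal $\bigoplus_k I_{sk}$ of $T(U^s)$ is generated by $R$ and $I_{2s}$. Since $T(U^s)/(R)=T(A_1)$, the algebra $A$ is quadratic.

Next, $U\ot A_k=U^{sk+1}/UI_{sk}$, and $I_{sk+1}=UI_{sk}+(RU)U^{s(k-1)}$ for $k\ge 1$. Hence the kernel of the surjection $U\ot A\rightarrow M$ is generated by the image $V$ of $RU$ in $U\ot A_1$. The sequence $V\ot A\rightarrow U\ot A\rightarrow M\rightarrow 0$ is therefore exact, and its first two terms are projective because $\OO$ is semisimple. The left side is symmetric.
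\end{proof}

\begin{lemma}\label{low}
Let $A$ be an $\OO$-algebra.
\begin{enumerate}
\item Let $f:B\rightarrow A$ be a morphism of $\OO$-algebras, where $B$ is generated by $B_1$ over $\OO$ and $A$ is quadratic. If $f_1$ is bijective and $f_2$ is injective, then $f$ is bijective.
\item Let $g:N\rightarrow M$ be a homomorphism of graded $A$-modules, where $N=N_0A$ and $M$ is linear until the first degree. If $g_0$ is bijective and $g_1$ is injective, then $g$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Both maps are surjective, since their images contain generators. In the first case, $T(A_1)\rightarrow A$ factors as $f$ composed with a surjection $T(A_1)\rightarrow B$. So $\Ker f$ is the image of an ideal generated in degree $2$, and it vanishes because $f_2$ is injective. In the second case, lift $P_0\rightarrow M$ to a graded map $P_0\rightarrow N$. The lift is surjective in degree $0$, hence surjective. So $\Ker g$ is the image of $P_1$, and it vanishes because $g_1$ is injective.
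\end{proof}

\section{$s$-homogeneous triples}

Here we recall the axioms from \cite{MV} and prove our main lemma. For a graded bimodule $M$ over an $\OO$-algebra $A$, we write $M^n=M^{\ot_A n}$, with $M^0=A$, and work in the tensor algebra $\bigoplus_{n\ge 0}M^n$. The component of $M^n$ of degree $k$ is denoted by $(M^n)_k$.

\begin{Def}\label{str}
Let $A$ be a quadratic $\OO$-algebra, $M$ a graded $A$-bimodule linear until the first degree on both sides, and $\vp:M^s\rightarrow A(1)$ a homomorphism of graded bimodules. Then $(A,M,\vp)$ is an {\it $s$-homogeneous triple} if
\begin{enumerate}
\item $\Im\vp=A_{>0}(1)$;
\item $1_M\ot_A\vp=\vp\ot_A1_M$ as maps $M^{s+1}\rightarrow M(1)$;
\item $\Ker(1_M\ot_A\vp)=(\Ker\vp)M+M(\Ker\vp)$ in $M^{s+1}$;
\item $\Ker(\vp\ot_A\vp)=\sum_{i=0}^sM^i(\Ker\vp)M^{s-i}$ in $M^{2s}$.
\end{enumerate}
A {\it morphism} $(f,g):(A,M,\vp)\rightarrow(B,L,\psi)$ consists of a morphism of $\OO$-algebras $f:A\rightarrow B$ and a homomorphism of graded $A$-bimodules $g:M\rightarrow L$, with $A$ acting on $L$ through $f$, such that $f\vp=\psi g^{\ot s}$. The resulting category is $\HT(\OO,s)$.
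\end{Def}

We call $(A,M,\vp)$ a {\it pretriple} if we require only that the $\OO$-algebra $A$ is generated by $A_1$, that the graded bimodule $M$ equals $M_0A$, and that the graded bimodule map $\vp$ satisfies Conditions 1 and 2. Every $s$-homogeneous triple is a pretriple. Given a pretriple, put $U=M_0$. Since there are no components of negative degree, $(M^n)_0=U^n$. Put $R=\Ker\vp_0\subset U^s$ and define $I\subset T(U)$ by \eqref{ideal}.

The {\it contraction} $\partial:M^{n+s}\rightarrow M^n(1)$ applies $\vp$ to $s$ consecutive factors:
$$
\partial(xyz)=x\vp(y)z\qquad(x\in M^i,\ y\in M^s,\ z\in M^{n-i}).
$$
Condition 2 allows us to shift these factors by one position, so $\partial$ does not depend on $i$. Making $k$ contractions inside $x$ and then $l$ contractions inside $y$, we get
\begin{equation}\label{mult}
\partial^{k+l}(xy)=\partial^k(x)\,\partial^l(y)\qquad(x\in M^{n+sk},\ y\in M^{m+sl},\ n,m,k,l\ge 0).
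\end{equation}

\begin{lemma}\label{key}
For any pretriple, any $n\ge 0$ and any $k\ge 1$, the map $\partial^k:U^{n+sk}\rightarrow (M^n)_k$ is surjective and vanishes on $I_{n+sk}$.
\end{lemma}
\begin{proof}
The space $(M^n)_k$ is spanned by products, in any order, of $n$ elements of $U$ and $k$ elements of $A_1$. By Condition 1, each of the latter has the form $\vp(y)$ with $y\in U^s$. Replacing every $\vp(y)$ by $y$ gives a preimage of the product, by \eqref{mult}. The second assertion holds because $\partial(U^iRU^j)=U^i\vp(R)U^j=0$.
\end{proof}

\section{Equivalence of algebras and triples}

For $\Lambda\in\HA(\OO,s)$ and $(A,M,\vp)\in\HT(\OO,s)$, put
$$
\FF(\Lambda)=(\Lambda^{(s)},\Lambda^{(s,1)},\vp_\Lambda),\qquad \GG(A,M,\vp)=T(M_0)/(\Ker\vp_0),
$$
where $\vp_\Lambda$ is the multiplication of $s$ elements. On morphisms, $\FF$ is given by restriction, and $\GG(f,g)$ is induced by $T(g_0)$, which preserves the relations because $f\vp=\psi g^{\ot s}$.

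\begin{theorem}[Marcos--Volkov]\label{equiv}
The functors $\FF$ and $\GG$ are quasi-inverse equivalences between $\HA(\OO,s)$ and $\HT(\OO,s)$.
\end{theorem}
\begin{proof}
{\it From algebras to triples.} Let $\Lambda=T(U)/I$ be $s$-homogeneous and $(A,M,\vp)=\FF(\Lambda)$. Lemma \ref{ver} gives the required properties of $A$ and $M$. Condition 1 holds because $\Lambda_1$ generates $\Lambda$, and Condition 2 is associativity. So we have a pretriple, and its $U$, $R$ and $I$ are those of $\Lambda$. In particular, $\GG\FF(\Lambda)$ is naturally isomorphic to $\Lambda$.

Let $\mu^n:M^n\rightarrow\Lambda$ be the multiplication. By associativity, the composition
$$
U^{n+sk}\xrightarrow{\ \partial^k\ }(M^n)_k\xrightarrow{\ \mu^n\ }\Lambda_{n+sk}
$$
is the canonical projection, with kernel $I_{n+sk}$. For $k\ge 1$, Lemma \ref{key} now shows that the second arrow is injective. Hence $\Ker\mu^n$ lies in degree $0$, that is,
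\begin{equation}\label{ker}
\Ker\mu^n=I_n .
\end{equation}
It follows that
$$
\Ker\mu^n=\sum_{i+s+j=n}U^iRU^j\subset\sum_{i+s+j=n}M^i(\Ker\vp)M^j\subset\Ker\mu^n .
$$
Since $\mu^{s+1}=1_M\ot_A\vp$ and $\mu^{2s}=\vp\ot_A\vp$, the cases $n=s+1$ and $n=2s$ are Conditions 3 and 4. Thus $\FF(\Lambda)\in\HT(\OO,s)$.

\smallskip
{\it From triples to algebras.} Let $(A,M,\vp)\in\HT(\OO,s)$ and $\Lambda=\GG(A,M,\vp)=T(U)/I$. By Lemma \ref{key} with $n=0$ and $n=1$, the maps $\partial^k$ induce surjections
$$
f_k:\Lambda_{sk}\rightarrow A_k,\qquad g_k:\Lambda_{sk+1}\rightarrow M_k ,
$$
where $f_0$ and $g_0$ are the identity maps. By \eqref{mult}, $f:\Lambda^{(s)}\rightarrow A$ is a morphism of $\OO$-algebras and $g:\Lambda^{(s,1)}\rightarrow M$ is a homomorphism of $\Lambda^{(s)}$-bimodules. The same formula gives
$$
\vp\big(\partial^{k_1}(x_1)\cdots\partial^{k_s}(x_s)\big)=\partial^{k_1+\dots+k_s+1}(x_1\cdots x_s)\qquad(x_i\in U^{sk_i+1}),
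$$
which says that $\vp g^{\ot s}=f\vp_\Lambda$. So $(f,g)$ is a morphism from $\FF(\Lambda)$ to $(A,M,\vp)$. It is natural, because morphisms of triples commute with contractions.

The definition of $R$ and the degree zero parts of Conditions 3 and 4 read
$$
\Ker(\partial|_{U^s})=I_s,\qquad \Ker(\partial|_{U^{s+1}})=I_{s+1},\qquad \Ker(\partial^2|_{U^{2s}})=I_{2s}.
$$
In other words, $f_1$, $g_1$ and $f_2$ are injective. By the first part of Lemma \ref{low}, $f$ is bijective. Identifying $\Lambda^{(s)}$ with $A$ through $f$, we see from the second part that $g$ is bijective. Thus $(f,g)$ is a natural isomorphism $\FF\GG(A,M,\vp)\cong(A,M,\vp)$.
\end{proof}

No finiteness assumption was used. Since $\Lambda_1=M_0$ for corresponding objects, the equivalence restricts to the algebras and triples for which this space is finite dimensional, that is, to the case of finite quivers.

We end with two consequences of the proof. The first one weakens the axioms.

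\begin{coro}
Let $(A,M,\vp)$ be a pretriple such that $A$ is quadratic and $M$ is linear until the first degree as a right module. If Conditions 3 and 4 hold in degree zero, then $(A,M,\vp)$ is an $s$-homogeneous triple.
\end{coro}
\begin{proof}
The construction of the isomorphism $\FF(T(U)/I)\cong(A,M,\vp)$ above uses only these assumptions, and $\FF(T(U)/I)$ is an $s$-homogeneous triple.
\end{proof}

The second one is \cite[Corollary 5.3]{MV}, on which the classification in \cite{MV2} is based.

\begin{coro}
For $(A,M,\vp)\in\HT(\OO,s)$, the bimodule $\Ker\vp$ is concentrated in degree $0$, and the surjection $\vp:M^s\rightarrow A_{>0}(1)$ of graded $A$-bimodules splits.
\end{coro}
\begin{proof}
By Theorem \ref{equiv} and \eqref{ker}, $\Ker\vp=R\subset U^s$. Since $\OO\ot_{\kk}\OO$ is semisimple, $R$ has an $\OO$-bimodule complement $C$ in $U^s$. Then $C\oplus(M^s)_{>0}$ is a graded $A$-subbimodule of $M^s$ complementary to $\Ker\vp$.
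\end{proof}

\begin{thebibliography}{9}

\bibitem{BF} J.~Backelin, R.~Fr\"oberg, {\it Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. 30 (1985), 85--97.

\bibitem{B} R.~Berger, {\it Koszulity for nonquadratic algebras}, J. Algebra 239 (2001), 705--734.

\bibitem{DV} V.~Dotsenko, B.~Vallette, {\it Higher Koszul duality for associative algebras}, arXiv:1201.6509.

\bibitem{GMMZ} E.~L.~Green, E.~N.~Marcos, R.~Mart\'{\i}nez-Villa, P.~Zhang, {\it $D$-Koszul algebras}, J. Pure Appl. Algebra 193 (2004), 141--162.

\bibitem{HL} J.-W.~He, D.-M.~Lu, {\it Higher Koszul algebras and $A$-infinity algebras}, J. Algebra 293 (2005), 335--362.

\bibitem{MV} E.~Marcos, Y.~Volkov, {\it $s$-homogeneous algebras via $s$-homogeneous triples}, arXiv:1711.10664.

\bibitem{MV2} E.~Marcos, Y.~Volkov, {\it Homogeneous triples for homogeneous algebras with two relations}, arXiv:1812.05453.

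\bibitem{PP} A.~Polishchuk, L.~Positselski, {\it Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{P} S.~Priddy, {\it Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\end{thebibliography}

\end{document}
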